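\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\bf On uniqueness for multiple Walsh series converging over spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We prove the uniqueness theorems of Cantor and de la Vall\'ee-Poussin for multiple Walsh series converging over spheres, in every dimension $d$ and with no assumption on the coefficients. These are the Walsh analogues of the theorems of Bourgain and of Ash and Wang. They hold both on the dyadic group and on the unit cube. The exceptional set may be any countable union of Dirichlet sets, dyadic planes and closed sets of Hausdorff dimension less than $d-2$. For convergence over cubes the last assertion fails: we construct a Dirichlet set that is an $M$-set, and two closed $U$-sets whose union is an $M$-set.

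Bibliography: 18 titles.

Keywords: Walsh system, uniqueness sets, multiple series, convergence over spheres, convergence over cubes, Cantor--Lebesgue theorem

\section{Introduction}

Cantor's theorem says that a trigonometric series converging to zero everywhere has zero coefficients. If convergence to zero outside a given set is enough for this conclusion, the set is called a $U$-set; otherwise it is called an $M$-set. For multiple series these notions depend on the shape of the partial sums. The three classical shapes are rectangles, cubes and spheres.

For trigonometric series the spherical problem has a long history. V.L.~Shapiro \cite{Sh} proved uniqueness under a growth condition on the coefficients, and R.~Cooke \cite{Cooke} showed that this condition holds automatically in dimension two. B.~Connes \cite{Connes} obtained a Cantor--Lebesgue theorem in all dimensions. Twenty years later J.~Bourgain solved the problem.

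\smallskip
Theorem A (\cite{Bou}) If the spherical partial sums of a $d$-dimensional trigonometric series tend to zero everywhere, then all its coefficients vanish.
\smallskip

J.M.~Ash and G.~Wang proved the corresponding theorem of de la Vall\'ee-Poussin type. They studied exceptional sets in \cite{AW2}.

\smallskip
Theorem B (\cite{AW1}) If a $d$-dimensional trigonometric series converges over spheres everywhere to a finite integrable function, then it is the Fourier series of this function.
\smallskip

For the Walsh system the one-dimensional theory is classical \cite[Chapter~7]{SWS}. Its multidimensional part has been developed for rectangles (see \cite{Luk89, Kho}) and for cubes \cite{Pl07, Pl10, Luk21, KP, Kaz}. In both cases the proofs rest on the partial sums of order $2^k$. These sums form a martingale, and their values depend only on the local behavior of the associated set function. Spherical sums have no such subsequence. The proofs of Theorems A and B are not available either, since they use the Laplace operator and potential theory. As far as we know, the Walsh analogue of Theorem A was not known for any $d\ge2$, even for convergence at every point of the dyadic group $\G^d$.

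The main result of this paper (Theorem \ref{th-main}) gives the Walsh analogues of Theorems A and B in all dimensions, with large exceptional sets. It contains the following statement.

\smallskip
{\it Let $F\subset\G^d$ be a countable union of sets, each of which is either a coset of a closed subgroup of measure zero or a closed set of Hausdorff dimension less than $d-2$. If a $d$-dimensional Walsh series converges over spheres outside $F$ to a finite integrable function, then it is the Fourier--Walsh series of this function.}
\smallskip

In particular, uniqueness holds on the unit cube $[0,1]^d$ (Corollary \ref{cor-cube}). Spheres may be replaced by dilates of any smooth symmetric convex surface of positive Gaussian curvature.

It is instructive to compare this with convergence over cubes. A sequence $\bN=(\bN_i)$ of distinct indices defines the {\it Dirichlet set}
\begin{equation}\label{dir}
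WD^d(\bN):=\{\bg\in\G^d\colon W_{\bN_i}(\bg)=1\ \text{for all } i\},
\end{equation}
which is a closed subgroup of measure zero. M.G.~Plotnikov \cite{Pl10} proved that countable sets are $U$-sets for convergence over cubes, and that so are the sets $WD^d(2^K\one)$ corresponding to $\bN_i=2^{k_i}\one$. A.D.~Kazakova extended the latter result.

\smallskip
Theorem C (Theorem 3, \cite{Kaz}) For every increasing sequence $K=(k_i)$ of natural numbers and every $m\le d-1$, the set $WD^{d-m}(2^K\one)\times\G^m$ is a $U$-set for convergence over cubes. The $m$ free coordinates may be chosen arbitrarily.
\smallskip

The paper \cite{Kaz} also treats dyadic planes, which are cosets of certain closed subgroups of measure zero, and finite disjoint unions of the sets considered there. It asks whether simple sets, such as those of Dirichlet type, are always $U$-sets for convergence over cubes, and whether disjointness is needed for unions. For spheres, every countable union of such sets is a $U$-set (Corollary \ref{cor-U}). For cubes we show that a Dirichlet set can be an $M$-set (Theorem \ref{th-dir}), and that the union of two sets from Theorem C can be an $M$-set (Theorem \ref{th-union}). Thus Bari's theorem on unions of closed $U$-sets fails for convergence over cubes.

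The paper is organized as follows. Definitions and lemmas are collected in \S\,\ref{s2}, and the main results are in \S\,\ref{s3}. Section \ref{s-CL} contains a Cantor--Lebesgue type theorem. It gives exactly the growth bound under which smooth spherical means can be localized. Section \ref{s-est} contains the central estimate: the norm of a quasimeasure is controlled by the values of its spherical means near its own support. Uniqueness is deduced in Section \ref{s-U}, and the two counterexamples are given in Section \ref{s-cubes}.

Several earlier ideas are used. The induction in Lemma \ref{lem-obs} is modelled on that of Connes \cite{Connes}, although his theorem is false for the Walsh system as it stands (Remark \ref{rem-open}). The idea of pairing a partial sum with the series on its support, and then comparing norms at different scales, comes from the work of G.~Kozma and A.~Olevskii \cite{KO} on one-dimensional trigonometric series. The passage from $L^2$ to $L^1$ in Theorem \ref{th-est} is akin to J.~Sj\"ostrand's proof of a Wiener lemma \cite{Sj}. Lemma \ref{lem-pol} is a Walsh counterpart of a lemma in \cite{KO}, and the phenomenon behind it was discovered by V.A.~Skvortsov \cite{Sk75}.

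\section{Notation, main definitions, and auxiliary facts}\label{s2}

\subsection{Notation}

The dimension $d\ge2$ is fixed, and $\mathbb N_0:=\mathbb N\cup\{0\}$. Vectors are written as $\bn=(n^1,\dots,n^d)$, and $\one:=(1,\dots,1)$. Inequalities between vectors are coordinatewise. The Euclidean norm is $|\cdot|$, and $\chi_A$ is the indicator of a set $A$.

\subsection{Main definitions}

\subsubsection{}
The {\it dyadic group} $\G$ consists of the sequences $g=(g_k)_{k\ge0}$ of digits $0$ and $1$, with addition $\oplus$ modulo $2$ and the product topology. A {\it cube of rank $k$} in $\G^d$ is obtained by fixing the digits in positions $0,\dots,k-1$ in each coordinate. Cubes are open and closed. The cube of rank $k$ containing zero is denoted by $\Delta_0^{(k)}$. Hausdorff dimension refers to the metric in which cubes of rank $k$ are the balls of diameter $2^{-k}$. The normalized Haar measure is $\mu$, and $\|\cdot\|_p$ is the norm in $L^p(\mu)$.

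For $n=\sum n_k2^k$ with $n_k\in\{0,1\}$, the {\it Walsh functions} are
\[
W_n(g):=(-1)^{\sum n_kg_k},\qquad W_{\bn}(\bg):=\prod_{l=1}^dW_{n^l}(g^l).
\]
One has $W_{\bn}W_{\bm}=W_{\bn\oplus\bm}$, where $\oplus$ is digitwise addition modulo $2$. Walsh polynomials are exactly the locally constant functions. The {\it spectrum} of a polynomial is the set of indices of its nonzero coefficients.

A {\it block of rank $s$} is a set of indices $\beta=\{2^s\mathbf a+\bm\colon \mathbf0\le\bm<2^s\one\}$ with $\mathbf a\in\mathbb N_0^d$. The polynomials with spectrum in $\beta$ are the products $W_{2^s\mathbf a}u$, where $u$ is constant on cubes of rank $s$. If $V$ is a union of cubes of rank $s$, multiplication by $\chi_V$ preserves this class. Hence every polynomial $P$ satisfies
\begin{equation}\label{orth}
\|\chi_VP\|_2^2=\sum_\beta\|\chi_VP_\beta\|_2^2 ,
\end{equation}
where $\beta$ runs over the blocks of rank $s$ and $P_\beta$ is the part of $P$ with spectrum in $\beta$.

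\subsubsection{}
We consider series
\begin{equation}\label{series}
\sum_{\bn\in\mathbb N_0^d}c_{\bn}W_{\bn}(\bg),\qquad c_{\bn}\in\mathbb C .
\end{equation}
A norm $\rho$ on $\mathbb R^d$ defines the partial sums
\[
S^\rho_R(\bg):=\sum_{\rho(\bn)<R}c_{\bn}W_{\bn}(\bg),\qquad R\ge0 .
\]
Their convergence as $R\to\infty$ is {\it convergence over spheres} if $\rho=|\cdot|$, and {\it convergence over cubes} if $\rho$ is the maximum norm. Cubic sums over $\bn<N\one$, and one-dimensional sums over $n<N$, are denoted by $S_N$.

We call $\rho$ {\it smooth} if it is of class $C^\infty$ outside the origin. We call it {\it strongly convex} if, for some $\kappa>0$,
\begin{equation}\label{conv}
\text{the function }\ \rho^2-\kappa|\cdot|^2\ \text{ is convex.}
\end{equation}
The Euclidean norm has both properties, with $\kappa=1$. More generally, a norm has both properties if its unit sphere is a $C^\infty$ surface of positive Gaussian curvature. For a strongly convex norm we put
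\[
\Lambda_\nu:=\{\bn\in\mathbb N_0^d\colon\kappa\nu\le\rho(\bn)^2<\kappa(\nu+1)\},\qquad\nu\in\mathbb N_0 .
\]
In the Euclidean case $\Lambda_\nu$ consists of the indices with $|\bn|^2=\nu$.

\subsubsection{}
A {\it quasimeasure} is a finitely additive complex function on finite unions of cubes. Polynomials can be integrated with respect to it. Every series \eqref{series} generates a unique quasimeasure $\tau$ with $\widehat\tau(\bn):=\int W_{\bn}\,d\tau=c_{\bn}$. The polynomial
\[
E_j\tau:=\sum_{\bn<2^j\one}\widehat\tau(\bn)W_{\bn}
\]
equals $\tau(\Delta)/\mu(\Delta)$ on each cube $\Delta$ of rank $j$. We identify $f\in L^1$ with the quasimeasure $f\,d\mu$. Then $E_jf$ is a conditional expectation, and $\tau=f$ means that \eqref{series} is the Fourier--Walsh series of $f$.

The {\it support} $\supp\tau$ is the complement of the union of the cubes on all of whose subcubes $\tau$ vanishes. By compactness, $\tau(\Delta)=0$ if $\Delta$ misses the support, and $\int P\,d\tau=0$ if the polynomial $P$ vanishes on the support. In particular, $\tau=0$ if and only if $\supp\tau=\emptyset$.

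For a cube $\Delta$ of rank $s$, put $(\chi_\Delta\tau)(V):=\tau(\Delta\cap V)$. The support of $\chi_\Delta\tau$ is $\Delta\cap\supp\tau$, and $E_j(\chi_\Delta\tau)=\chi_\Delta E_j\tau$ for $j\ge s$. Each coefficient of $\chi_\Delta\tau$ is a signed average of the coefficients of $\tau$ over the corresponding block of rank $s$. Therefore the conditions
\begin{equation}\label{growth}
\widehat\tau(\bn)\to0\quad(|\bn|\to\infty),\qquad\|E_j\tau\|_2=o(2^j)\quad(j\to\infty)
\end{equation}
pass from $\tau$ to $\chi_\Delta\tau$.

\subsubsection{}\label{means}
Given a norm $\rho$, choose $a>0$ with $\{\rho\le a\}\subset(-1,1)^d$. Fix a nonincreasing function $\varphi\in C^\infty(\mathbb R)$ equal to $1$ on $(-\infty,a/2]$ and to $0$ on $[a,\infty)$. The function $\psi:=\varphi\circ\rho$ is Lipschitz, and it is of class $C^\infty$ if $\rho$ is smooth. Fix $q\in\mathbb N$ such that $\psi=1$ on $[0,2^{-q}]^d$. We shall use the means
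\begin{equation}\label{T}
T_j\tau:=\sum_{\bn}\psi(2^{-j}\bn)\,\widehat\tau(\bn)W_{\bn}
=\int_{a/2}^aS^\rho_{2^jr}\,|\varphi'(r)|\,dr .
\end{equation}
Here $\int|\varphi'|=1$. Note that $T_j\tau=T_jE_j\tau$, and that $T_j\tau$ is constant on cubes of rank $j$.

On functions, $T_j$ is convolution with $\Phi_j:=\sum\psi(2^{-j}\bn)W_{\bn}$. For $k\le j$, let $T_{j,k}$ be convolution with $\Phi_j\chi_{\Delta_0^{(k)}}$. Then
\begin{equation}\label{loc}
\chi_Q\,T_j(\chi_Qu)=\chi_Q\,T_{j,k}u\quad\text{for every cube $Q$ of rank $k$.}
\end{equation}

\subsubsection{}\label{thin}
Let $\mathcal U$ be the class of closed sets $F\subset\G^d$ that carry no nonzero quasimeasure with coefficients tending to zero. We call a closed set {\it thin} if it belongs to $\mathcal U$ or has Hausdorff dimension less than $d-2$. A thin set has measure zero (for $F\in\mathcal U$, consider $\chi_F$), so it is nowhere dense.

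\subsection{Auxiliary statements}

By an {\it $r$-parallelepiped} we mean a set
\[
\Big\{\bn+\sum_{i\in I}\bh_i\colon I\subset\{1,\dots,r\}\Big\},\qquad\bh_1,\dots,\bh_r\in\mathbb Z^d\setminus\{\mathbf0\}.
\]
Addition here is the ordinary one, and the vectors $\bh_i$ need not be distinct or linearly independent.

\begin{lemma}\label{lem-shell}
If $\rho$ is strongly convex, then no set $\Lambda_\nu$ contains a $(d+1)$-parallelepiped.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_\nu$ contains one. Its $d+1$ vectors $\bh_i$ are linearly dependent. Replacing the pair $\bn,\bh_i$ by $\bn+\bh_i,-\bh_i$ does not change the parallelepiped. So we may assume that $\sum\lambda_i\bh_i=\mathbf0$ with $\lambda_i\ge0$ and $\sum\lambda_i=1$. By \eqref{conv},
\[
\sum\lambda_i\rho(\bn+\bh_i)^2-\rho(\bn)^2\ge\kappa\Big(\sum\lambda_i|\bn+\bh_i|^2-|\bn|^2\Big)=\kappa\sum\lambda_i|\bh_i|^2\ge\kappa .
\]
But any two values of $\rho^2$ on $\Lambda_\nu$ differ by less than $\kappa$.
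\end{proof}

\begin{lemma}\label{lem-obs}
Let $U\subset\G^d$ be open and dense, and let $r\in\mathbb N$. There exist a finite union of cubes $V\subset U$ and a constant $C$ such that
\begin{equation}\label{obs}
\|P\|_2\le C\|\chi_VP\|_2
\end{equation}
for every polynomial $P$ whose spectrum contains no $r$-parallelepiped.
\end{lemma}

\begin{proof}
Inequality \eqref{obs} remains true when $V$ or $C$ is enlarged.

{\it Step 1.} We show that for every $M$ some pair $(V,C)$ serves for all polynomials with at most $M$ terms. For $M=1$ the modulus of $P$ is constant, and any cube in $U$ will do. Suppose that $(V,C)$ serves for $M-1$ terms, where $V$ is a union of cubes of rank $s$. Let $P$ have $M$ terms.

If the spectrum of $P$ meets at least two blocks of rank $s$, then each $P_\beta$ has at most $M-1$ terms, and \eqref{obs} follows from \eqref{orth}. Otherwise $|P|$ is constant on cubes of rank $s$. Since $U$ is open and dense, there is $s'$ such that every cube of rank $s$ contains a cube of rank $s'$ lying in $U$. Choose one in each, and let $V'$ be their union. Then $\|P\|_2=2^{(s'-s)d/2}\|\chi_{V'}P\|_2$. So $V\cup V'$ serves for $M$ terms.

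{\it Step 2.} We use induction on $r$. A set with no $1$-parallelepiped has at most one point, so the case $r=1$ is contained in Step 1. Suppose that $(V,C)$ serves for $r-1$, where $V$ is a union of cubes of rank $s$. Let the spectrum $A$ of $P$ contain no $r$-parallelepiped.

Call a block $\beta$ of rank $s$ {\it bad} if $A\cap\beta$ contains an $(r-1)$-parallelepiped. If $\beta$ has least element $2^s\mathbf a$, call $(A\cap\beta)-2^s\mathbf a$ its {\it pattern}. Two distinct bad blocks cannot have the same pattern. Otherwise $A$ would contain an $(r-1)$-parallelepiped together with its translate by a nonzero vector, that is, an $r$-parallelepiped. Hence the bad blocks contain at most $M:=2^{sd}\,2^{2^{sd}}$ indices in total. This number does not depend on $P$. Let $(V_1,C_1)$ be the pair given for it by Step 1.

Write $P=P'+P''$, where $P''$ is the sum of the $P_\beta$ over the bad blocks. The induction hypothesis and \eqref{orth} give
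\[
\|P'\|_2\le C\|\chi_VP'\|_2\le C\|\chi_VP\|_2 .
\]
By Step 1,
\[
\|P''\|_2\le C_1\|\chi_{V_1}P''\|_2\le C_1\|\chi_{V_1}P\|_2+C_1\|P'\|_2 .
\]
Thus $V\cup V_1$ serves for $r$.
\end{proof}

\begin{lemma}\label{lem-ker}
For every norm $\rho$ there is a constant $C_0$ such that, for $0\le k\le j$,
\begin{equation}\label{ker2}
\|(T_j-T_{j,k})u\|_2\le C_02^{k-j}\|u\|_2,\qquad u\in L^2 .
\end{equation}
If $\rho$ is smooth, then $C_0$ can be chosen so that also
\begin{equation}\label{ker1}
\|\Phi_j\|_1\le C_0,\qquad\int_{\G^d\setminus\Delta_0^{(k)}}|\Phi_j|\,d\mu\le C_02^{k-j}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\chi_{\Delta_0^{(k)}}=2^{-kd}\sum_{\bm<2^k\one}W_{\bm}$. So $T_{j,k}$ multiplies the coefficient with index $\bn$ by the average of $\psi(2^{-j}\,\cdot\,)$ over the block of rank $k$ containing $\bn$. Since $\psi$ is Lipschitz, this average differs from $\psi(2^{-j}\bn)$ by $O(2^{k-j})$. This proves \eqref{ker2}.

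If $\rho$ is smooth, then $\psi(\boldsymbol\xi)=\int_{\mathbb R^d}\omega(\mathbf t)e^{i\mathbf t\cdot\boldsymbol\xi}\,d\mathbf t$ with a rapidly decreasing function $\omega$. Only indices $\bn<2^j\one$ occur in $\Phi_j$, and therefore
\[
\Phi_j(\bg)=\int_{\mathbb R^d}\omega(\mathbf t)\prod_{l=1}^dA_{t^l}(g^l)\,d\mathbf t,
\]
where
\[
A_t(g):=\sum_{n<2^j}e^{itn2^{-j}}W_n(g)=\prod_{r=0}^{j-1}\big(1+(-1)^{g_r}e^{it2^{r-j}}\big).
\]
Put $\theta_r:=\min(1,|t|2^{r-j})$. The $r$-th factor has modulus at most $2$ if $g_r=0$, and at most $2\theta_r$ if $g_r=1$. At most $\log_2(1+|t|)$ of the numbers $\theta_r$ equal $1$, and the others have sum at most $2$. Hence
\[
\|A_t\|_1\le\prod_{r<j}(1+\theta_r)\le e^2(1+|t|),\qquad
\int_{\{g_r=1\}}|A_t|\,d\mu\le e^2(1+|t|)\,|t|\,2^{r-j}.
\]
The first estimate gives the bound for $\|\Phi_j\|_1$. The complement of $\Delta_0^{(k)}$ is the union of the sets $\{g^l_r=1\}$ with $l\le d$ and $r<k$. Summing over these sets gives the second bound in \eqref{ker1}.
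\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem-U}
The class $\mathcal U$ contains

{\rm(a)} every coset of a closed subgroup of measure zero;

{\rm(b)} every set $F_1\times\G^{d-1}$, where $F_1$ is a closed $U$-set for the one-dimensional Walsh system.
\end{lemma}

\begin{proof}
Let $\sigma$ be supported on the set in question, and let $\widehat\sigma\to0$.

(a) The subgroup has infinite index, so infinitely many functions $W_{\bm}$ are constant on the coset. For these $\bm$ we have $|\widehat\sigma(\bn)|=|\widehat\sigma(\bn\oplus\bm)|$. Letting $|\bm|\to\infty$ gives $\widehat\sigma(\bn)=0$.

(b) Fix $\bn'\in\mathbb N_0^{d-1}$. The quasimeasure on $\G$ generated by $\sum_n\widehat\sigma(n,\bn')W_n$ is supported on $F_1$. A point $g\notin F_1$ lies in an interval of some rank $s$ that misses $F_1$. The terms of this series in any block of rank $s$ then have sum zero at $g$. As the coefficients tend to zero, the series converges to zero at $g$. Since $F_1$ is a $U$-set, all its coefficients vanish.
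\end{proof}

\begin{lemma}\label{lem-thin}
Let $\tau$ satisfy \eqref{growth}, and let $f\in L^1$. If $\supp(\tau-f)$ lies in a thin set $F$, then $\tau=f$.
\end{lemma}

\begin{proof}
For $F\in\mathcal U$ this follows from the Riemann--Lebesgue lemma. Otherwise choose $\alpha$ with $\dim F<\alpha<d-2$. Let $Q$ be a cube and let $J$ be large. The compact set $F\cap Q$ can be covered by finitely many disjoint subcubes of $Q$ of ranks at least $J$, with $\sum_j n_j2^{-j\alpha}\le1$, where $n_j$ counts the cubes of rank $j$. Let $O_j$ be the union of the cubes of rank $j$, and let $O:=\bigcup O_j$. Then $\mu(O_j)\le2^{-j(d-\alpha)}$ and $\tau(O_j)=\int_{O_j}E_j\tau\,d\mu$. By the Cauchy--Schwarz inequality and \eqref{growth},
\[
|(\tau-f)(Q)|=|(\tau-f)(O)|\le C\sum_{j\ge J}2^{j}\,2^{-j(d-\alpha)/2}+\int_O|f|\,d\mu .
\]
Since $d-\alpha>2$, the right-hand side tends to zero as $J\to\infty$.
\end{proof}

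The last lemma is one-dimensional. It is needed only for Theorem \ref{th-dir}.

\begin{lemma}\label{lem-pol}
For every $\eps>0$ there exist a Walsh polynomial $P$ on $\G$ and $M\in\mathbb N$ such that
\[
\widehat P(0)=1,\qquad|\widehat P(n)|\le\eps\ \text{ for }n\ge1,\qquad|S_MP(g)|\le\eps\ \text{ whenever }P(g)\ne0 .
\]
\end{lemma}

\begin{proof}
Take $j,u\in\mathbb N$ and put $A:=2^j$. To each dyadic interval $I$ of rank $u$ assign $2A$ groups $J_{I,1}<\dots<J_{I,2A}$, each consisting of $j$ consecutive digit positions. All groups are disjoint, and together they fill the positions $u,\dots,t-1$. We say that a group is {\it zero} at $g$ if all digits of $g$ in it vanish.

Define $v_{I,i}(g):=0$ if $g\notin I$ or one of the groups $J_{I,1},\dots,J_{I,i-1}$ is zero at $g$. In the remaining case put $v_{I,i}(g):=1-A$ if $J_{I,i}$ is zero at $g$, and $v_{I,i}(g):=1$ if it is not. This function does not depend on the digits after $J_{I,i}$, and it has mean zero in the digits of $J_{I,i}$. So each number in its spectrum has its leading binary digit in $J_{I,i}$. Also $\|v_{I,i}\|_1\le2^{1-u}$.

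Let $b_2,b_4,b_6,\ldots$ be $1,-1,1,\ldots$. For even $i$ put $y_i:=b_2+b_4+\dots+b_i-Ab_i$, so that $y_i\in\{1-A,A\}$. Define the numbers $b_i$ with odd indices by
\[
b_1+b_3+\dots+b_{i-1}=-2y_i,\qquad i=2,4,\dots,2A .
\]
Then $|b_i|\le4A$ for all $i$. Set
\[
X:=\sum_I\sum_{i\ \mathrm{odd}}b_iv_{I,i},\qquad Y:=\sum_I\sum_{i\ \mathrm{even}}b_iv_{I,i}.
\]
Let $\Omega$ be the set of points $g$ at which some group of the interval $I\ni g$ is zero, and the first such group has an even number $i$. At such a point $Y=y_i$ and $X=-2Y$. Outside $\Omega$ we have $Y\in\{0,1\}$. Moreover,
\[
\mu(\Omega)=\frac1A\sum_{l=1}^A\Big(1-\frac1A\Big)^{2l-1}\ge\frac1{16}.
\]
Put $Z:=|Y|\chi_\Omega$ and $\gamma:=\int Z\,d\mu$. Then $\gamma\ge A/32$.

Let $M$ be the number whose binary digits equal $1$ exactly in position $t$ and in the groups with even numbers. Define
\[
P:=\gamma^{-1}\big(Z+W_M(X+Y)\big).
\]
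The spectrum of $Z$ lies below $2^t$, and that of $W_M(X+Y)$ lies in $[2^t,2^{t+1})$. Hence $\widehat P(0)=1$. On each $I$ the function $Z$ has mean $\gamma$ and depends only on the groups of $I$. So the functions $\chi_I(Z-\gamma)$ have disjoint spectra, and their $L^1$-norms are at most $2^{1-u}\gamma$. The spectra of the $v_{I,i}$ are disjoint too. It follows that $|\widehat P(n)|\le2^{8-u}$ for $n\ge1$.

For $n\ge1$, the inequality $M\oplus n<M$ holds exactly when $M$ has the digit $1$ in the leading position of $n$. Therefore
\[
S_MP=\gamma^{-1}(Z+W_MY).
\]
On $\Omega$ we get $\gamma^2P\cdot S_MP=(|Y|-W_MY)(|Y|+W_MY)=0$. Outside $\Omega$ we get $|S_MP|\le\gamma^{-1}\le32/A$. It remains to take $j$ and $u$ large.
\end{proof}

\section{Main results}\label{s3}

\subsection{A Cantor--Lebesgue type theorem}\label{s-CL}

\begin{theorem}\label{th-CL}
Let $\rho$ be strongly convex. Suppose that the sums $S_R^\rho$ of the series \eqref{series} have a finite limit almost everywhere, and that $\sup_R|S^\rho_R(\bg)|<\infty$ outside a set of the first category. Then
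\begin{equation}\label{CL}
\lim_{\nu\to\infty}\sum_{\bn\in\Lambda_\nu}|c_{\bn}|^2=0 ,
\end{equation}
and the quasimeasure generated by the series satisfies \eqref{growth}.
\end{theorem}

\begin{proof}
The sets
\begin{equation}\label{AM}
A_M:=\{\bg\in\G^d\colon\sup_R|S_R^\rho(\bg)|\le M\},\qquad M\in\mathbb N,
\end{equation}
are closed and increase with $M$. By Baire's theorem, the union $U$ of their interiors is dense. Take $V\subset U$ and $C$ from Lemma \ref{lem-obs} with $r=d+1$. Since $V$ is compact, it lies in a single set $A_M$.

The polynomial $P_\nu:=\sum_{\bn\in\Lambda_\nu}c_{\bn}W_{\bn}$ is the difference of the partial sums with $R^2=\kappa(\nu+1)$ and $R^2=\kappa\nu$. Hence $P_\nu\to0$ almost everywhere, and $|P_\nu|\le2M$ on $V$. By Lemmas \ref{lem-shell} and \ref{lem-obs} and bounded convergence,
\[
\|P_\nu\|_2\le C\|\chi_VP_\nu\|_2\to0 .
\]
This is \eqref{CL}, and it implies $c_{\bn}\to0$. The indices $\bn<2^j\one$ lie in the first $O(4^j)$ sets $\Lambda_\nu$, so $\|E_j\tau\|_2^2=o(4^j)$.
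\end{proof}

\begin{remark}\label{rem-open}
In the trigonometric case convergence on one nonempty open set is enough for \eqref{CL}, see \cite{Connes}. For Walsh series it is not. Whatever the numbers $b_k$, all spherical sums of the double series $\sum_kb_k(W_{(2k,2k+1)}-W_{(2k+1,2k)})$ vanish on the open set $\{g_0^1=g_0^2\}$.
\end{remark}

\subsection{On the connection between a quasimeasure and its spherical means}\label{s-est}

The next theorem replaces the martingale argument used for cubes. Its constant does not depend on the support of the quasimeasure.

\begin{theorem}\label{th-est}
Let $p=2$ and $\rho$ be any norm, or let $p=1$ and $\rho$ be a smooth norm. Let $\sigma$ be a quasimeasure with bounded coefficients, and let $K_j$ be the union of the cubes of rank $j$ that meet $\supp\sigma$. Then
\begin{equation}\label{est}
\sup_j\|E_j\sigma\|_p\le C\limsup_{j\to\infty}\|\chi_{K_j}T_j\sigma\|_p ,
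\end{equation}
where $C$ does not depend on $\sigma$.
\end{theorem}

\begin{proof}
Put $u_j:=E_j\sigma$ and $h_j:=\chi_{K_j}T_j\sigma$. Both functions are constant on cubes of rank $j$ and vanish outside $K_j$.

Fix $k$ and introduce the norm
\[
\|u\|_*:=\big\|[u]\big\|_p,\qquad\text{where }\ [u]:=(E_k|u|^2)^{1/2}.
\]
For $p=2$ this is the $L^2$-norm. In both cases it is invariant under shifts, and $\|u\|_p\le\|u\|_*\le\|u\|_2$. A cube of rank $k$ consists of $2^{(j-k)d}$ cubes of rank $j$, so
\begin{equation}\label{e1}
\|h_j\|_*\le2^{(j-k)d/2}\|h_j\|_p,\qquad j\ge k .
\end{equation}
Moreover,
\begin{equation}\label{e2}
\|(T_j-T_{j,k})u\|_*\le C_02^{k-j}\|u\|_*,\qquad j\ge k .
\end{equation}
For $p=2$ this is \eqref{ker2}. For $p=1$ it follows from \eqref{ker1}, Minkowski's inequality and invariance under shifts.

Let $j\ge k+q$, with $q$ from Section \ref{means}, and let $Q$ be a cube of rank $k$. The multiplier $\psi(2^{-j}\bn)$ is nonnegative, and it equals $1$ for $\bn<2^{j-q}\one$. Parseval's identity and \eqref{loc} give
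\[
\int_Q|u_{j-q}|^2d\mu=\|E_{j-q}(\chi_Qu_j)\|_2^2
\le\int T_j(\chi_Qu_j)\,\overline{\chi_Qu_j}\,d\mu=\int_Q(T_{j,k}u_j)\,\overline{u_j}\,d\mu .
\]
We have $T_ju_j=T_j\sigma$, and $u_j=0$ outside $K_j$. So in the last integral $T_{j,k}u_j$ may be replaced by
\[
v_j:=h_j-(T_j-T_{j,k})u_j .
\]
The Cauchy--Schwarz inequality on each $Q$ now yields $[u_{j-q}]^2\le[u_j]\,[v_j]$. Hence $[u_{j-q}]\le\eps[u_j]+\eps^{-1}[v_j]$ for every $\eps>0$. Taking norms and using \eqref{e1} and \eqref{e2}, we obtain
\begin{equation}\label{e3}
\|u_{j-q}\|_*\le\big(\eps+\eps^{-1}C_02^{k-j}\big)\|u_j\|_*+\eps^{-1}2^{(j-k)d/2}\|h_j\|_p .
\end{equation}

Take $\eps:=2^{-qd-2}$, and then $l\in\mathbb N$ with $C_02^{-l}\le\eps^2$. Neither number depends on $k$. Put $j_i:=k+l+iq$. Applying \eqref{e3} for $j=j_1,\dots,j_N$ gives
\[
\|u_{k+l}\|_*\le(2\eps)^N\|u_{j_N}\|_*+\eps^{-1}\sum_{i=1}^N(2\eps)^{i-1}2^{(l+iq)d/2}\|h_{j_i}\|_p .
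\]
Since the coefficients of $\sigma$ are bounded, $\|u_j\|_*\le\|u_j\|_2=O(2^{jd/2})$. Also $2\eps\cdot2^{qd/2}\le1/2$. So the first term tends to zero as $N\to\infty$, and
\[
\|E_{k+l}\sigma\|_p\le2\eps^{-1}2^{(l+q)d/2}\sup_{j>k}\|h_j\|_p .
\]
The left-hand side is nondecreasing in $k$. Letting $k\to\infty$ proves \eqref{est}.
\end{proof}

\subsection{On $U$-sets for convergence over spheres}\label{s-U}

Thin sets were defined in Section \ref{thin}.

\begin{theorem}\label{th-main}
Let $\rho$ be a smooth strongly convex norm, for example the Euclidean one, and let $F$ be a countable union of thin sets. Suppose that the series \eqref{series} satisfies the following conditions:

{\rm(i)} $\sup_R|S_R^\rho(\bg)|<\infty$ for every $\bg\in\G^d\setminus F$;

{\rm(ii)} $S_R^\rho\to f$ almost everywhere, where $f\in L^1(\G^d)$.

\noindent Then \eqref{series} is the Fourier--Walsh series of $f$. If $f\in L^2(\G^d)$, the norm need not be smooth.
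\end{theorem}

\begin{proof}
Put $p=1$ in the first case and $p=2$ in the second. Let $\tau$ be the quasimeasure generated by the series, and write $F=\bigcup F_i$ with thin sets $F_i$. The set $F$ is of the first category, so $\tau$ satisfies \eqref{growth} by Theorem \ref{th-CL}.

Suppose that $\tau\ne f$. Then $K:=\supp(\tau-f)$ is a nonempty compact set. By (i), it is covered by the closed sets $F_i$ and the closed sets $A_M$ from \eqref{AM}. By Baire's theorem there is a cube $\Delta$, of rank $s$, such that $K\cap\Delta$ is nonempty and lies in one of these sets. The quasimeasure
\[
\sigma:=\chi_\Delta\tau-\chi_\Delta f
\]
has support $K\cap\Delta$, so $\sigma\ne0$. Its coefficients tend to zero. Lemma \ref{lem-thin}, applied to $\chi_\Delta\tau$ and $\chi_\Delta f$, rules out the inclusion $K\cap\Delta\subset F_i$. Hence $K\cap\Delta\subset A_M$ for some $M$.

For $j\ge s$, let $K_j\subset\Delta$ be the union of the cubes of rank $j$ that meet $K\cap\Delta$. By \eqref{loc}, on $\Delta$ we have
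\begin{equation}\label{three}
T_j\sigma=(T_j\tau-f)-(T_j-T_{j,s})E_j\tau+\big(\chi_\Delta f-T_j(\chi_\Delta f)\big).
\end{equation}
We show that each of the three terms, multiplied by $\chi_{K_j}$, tends to zero in $L^p$.

By \eqref{T}, $|T_j\tau|\le M$ on $K\cap\Delta$. Since $T_j\tau$ is constant on cubes of rank $j$, the same bound holds on all of $K_j$. By (ii) and \eqref{T}, $T_j\tau\to f$ almost everywhere. Dominated convergence, with majorant $M+|f|$, gives $\|\chi_{K_j}(T_j\tau-f)\|_p\to0$.

For the second term, \eqref{ker2} and \eqref{growth} give
\[
\|(T_j-T_{j,s})E_j\tau\|_2\le C_02^{s-j}\|E_j\tau\|_2\to0 .
\]

The operators $T_j$ are uniformly bounded on $L^p$. For $p=2$ this holds because $0\le\psi\le1$, and for $p=1$ it follows from \eqref{ker1}. They fix any given polynomial when $j$ is large. So the third term tends to zero in $L^p$.

Thus $\|\chi_{K_j}T_j\sigma\|_p\to0$. By Theorem \ref{th-est}, $E_j\sigma=0$ for all $j$, that is, $\sigma=0$. This contradiction proves the theorem.
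\end{proof}

The set $F$ has measure zero. So conditions (i) and (ii) both hold when the series converges outside $F$ to a finite integrable function. Taking $F=\emptyset$ gives the Walsh analogues of Theorems A and B on the group. They also hold on the unit cube.

\begin{cor}\label{cor-cube}
Let a $d$-dimensional Walsh series on $[0,1]^d$ converge over spheres to a finite integrable function $f$ everywhere, except possibly on countably many hyperplanes parallel to the coordinate ones. Then it is the Fourier--Walsh series of $f$. In particular, if $f=0$, all its coefficients vanish.
\end{cor}

\begin{proof}
Add to the exceptional hyperplanes all those on which a coordinate is dyadic rational. Binary expansion identifies the rest of $[0,1]^d$ with the complement in $\G^d$ of countably many sets of the form $\{g^l=x\}$. This identification preserves the measure and the Walsh functions. The sets $\{g^l=x\}$ are thin by Lemma \ref{lem-U}(a), so Theorem \ref{th-main} applies.
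\end{proof}

Taking $f=0$ in Theorem \ref{th-main} and using Lemma \ref{lem-U}, we obtain the following classes of $U$-sets.

\begin{cor}\label{cor-U}
Any countable union of sets of the following types is a $U$-set for convergence over spheres, and for the sums $S_R^\rho$ with any strongly convex norm $\rho$:

{\rm(a)} cosets of closed subgroups of measure zero, in particular points, dyadic planes and shifts of Dirichlet sets;

{\rm(b)} sets $F_1\times\G^{d-1}$, with any order of the coordinates, where $F_1$ is a closed one-dimensional $U$-set;

{\rm(c)} closed sets of Hausdorff dimension less than $d-2$.
\end{cor}

\begin{remark}
Closed $M$-sets of dimension $d-1$ exist. Indeed, there is a perfect $M$-set $F_1\subset\G$ of dimension zero \cite{Sk77}, and a series in the variable $g^1$ alone shows that $F_1\times\G^{d-1}$ is an $M$-set for convergence over spheres. We do not know whether $d-2$ can be replaced by $d-1$ in (c).
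\end{remark}

\subsection{Two counterexamples for convergence over cubes}\label{s-cubes}

We now show that Corollary \ref{cor-U}(a) fails for the maximum norm.

\begin{theorem}\label{th-union}
For convergence over cubes, each of the closed subgroups
\[
H_1:=\{\bg\in\G^d\colon g_k^1=0\text{ for }k=2,4,\dots\},\quad
H_2:=\{\bg\in\G^d\colon g_k^2=0\text{ for }k=1,3,\dots\}
\]
is a $U$-set, but $H_1\cup H_2$ is an $M$-set.
\end{theorem}

\begin{proof}
The first assertion is Theorem C with $m=d-1$. Expand the products
\[
\prod_{k=2,4,\dots}\big(1+W_{2^k}(g^1)\big),\qquad\prod_{k=1,3,\dots}\big(1+W_{2^k}(g^2)\big)
\]
into one-dimensional series, with partial sums $S_N'(g^1)$ and $S_N''(g^2)$. The product of these two series is a series \eqref{series} with $c_{\mathbf0}=1$ and $S_N=S'_NS''_N$.

Let $\bg\notin H_1\cup H_2$, and let $2^k\le N<2^{k+1}$ with $k$ large. If $k$ is odd, the first series has no terms with indices in $[2^k,2^{k+1})$. So $S_N'(g^1)$ is the product of the factors with numbers less than $k$, and it vanishes because $\bg\notin H_1$. If $k$ is even, then $S_N''(g^2)=0$ for the same reason. Thus $S_N(\bg)=0$ for all large $N$.
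\end{proof}

By Theorem C, $WD^d(\bN)$ is a $U$-set for convergence over cubes if all coordinates of each $\bN_k$ equal the same power of two. A relatively small change in one coordinate can destroy this property.

\begin{theorem}\label{th-dir}
There is a sequence $\bN_k=(N_k,L_k,\dots,L_k)\in\mathbb N^d$, where the $L_k$ are increasing powers of two and $N_k/L_k\to1$, such that the Dirichlet set $WD^d(\bN)$ is an $M$-set for convergence over cubes.
\end{theorem}

\begin{proof}
We construct powers of two $B_k$ and polynomials $\Pi_k$ with spectrum in $\{\bm<B_k\one\}$, starting from $B_0=1$ and $\Pi_0=1$. At step $k$ write $B:=B_{k-1}$, and let $\Gamma_k$ be the sum of the moduli of the coefficients of $\Pi_{k-1}$. Take $P$ and $M$ from Lemma \ref{lem-pol} with $\eps=\eps_k:=1/(k\Gamma_k)$, and put
\[
p_k:=\sum_n\widehat P(n)W_{Bn},\qquad p_{k,s}:=\sum_{n<s}\widehat P(n)W_{Bn}.
\]
These functions are obtained from $P$ and $S_sP$ by a shift of the digits of the argument. Hence
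\begin{equation}\label{small}
|p_{k,M}(g)|\le\eps_k\quad\text{whenever }p_k(g)\ne0 .
\end{equation}
Choose a power of two $L_k$ greater than $kBM$ and than every number in the spectrum of $p_k$. Set $N_k:=L_k+BM$, $B_k:=2L_k$ and
\[
\Pi_k(\bg):=\Pi_{k-1}(\bg)\,p_k(g^2)\,\big(1+W_{\bN_k}(\bg)\big).
\]
Then $1<N_k/L_k<1+1/k$. The terms of $\Pi_k$ are of two types, with indices
\[
\bm+(0,Bn,0,\dots,0)\qquad\text{and}\qquad\bm+(0,Bn,0,\dots,0)+\bN_k,
\]
where $\bm<B\one$. In both cases the coefficient is $\widehat\Pi_{k-1}(\bm)\widehat P(n)$. The terms with indices less than $B\one$ are exactly those of $\Pi_{k-1}$. So there is a series \eqref{series} with $c_{\mathbf0}=1$ and $S_{B_k}=\Pi_k$ for all $k$.

Fix $\bg\notin WD^d(\bN)$. Let $k$ be so large that $\Pi_{k-1}(\bg)=0$, and let $B\le N<B_k$. We estimate the contributions of the two types of terms to $S_N(\bg)$. For each fixed $n\ge1$, the moduli of the terms of one type have sum at most $\eps_k\Gamma_k=1/k$.

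{\it First type.} Put $s:=\lfloor N/B\rfloor\ge1$. All terms with $n<s$ enter $S_N$, and their sum is $\Pi_{k-1}(\bg)p_{k,s}(g^2)=0$. No term with $n>s$ enters. So the contribution is at most $1/k$ in modulus.

{\it Second type.} If $N\le N_k$, no such term enters $S_N$. Let $N>N_k$, and put $s:=\lfloor(N-L_k)/B\rfloor\ge M$. The coordinates $3,\dots,d$ of the indices are all less than $N$. The terms with $n>s$ do not enter, and those with $n=s$ contribute at most $1/k$. The terms with $n<s$ contribute
\begin{equation}\label{last}
W_{\bN_k}(\bg)\,\widetilde\Pi(\bg)\,p_{k,s}(g^2),
\end{equation}
where $\widetilde\Pi$ is the sum of the terms of $\Pi_{k-1}$ with $m^1<N-N_k$.

If $s>M$, then $\widetilde\Pi=\Pi_{k-1}$ and \eqref{last} vanishes. Let $s=M$. Since $\widetilde\Pi$ is a partial sum of $\Pi_{k-1}$ in the variable $g^1$ only, it retains the factor $p_1(g^2)\cdots p_{k-1}(g^2)$. If $p_i(g^2)=0$ for some $i$, then \eqref{last} vanishes for all $k>i$. If there is no such $i$, then \eqref{small} shows that \eqref{last} is at most $\Gamma_k\eps_k=1/k$ in modulus.

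Thus $|S_N(\bg)|\le3/k$ for $B_{k-1}\le N<B_k$ and all large $k$. The series is nontrivial and converges to zero over cubes outside $WD^d(\bN)$.
\end{proof}

\begin{remark}
Theorem \ref{th-union} answers the question in \cite[Remark~6]{Kaz}: disjointness cannot be dropped from the theorem on finite unions \cite[Theorem~8]{Kaz}. Since $H_1$ and $H_2\setminus H_1$ are disjoint, it also shows that the subsets in that theorem should be understood as closed. By Corollary \ref{cor-U}, the $M$-sets of Theorems \ref{th-union} and \ref{th-dir} are $U$-sets for convergence over spheres.
\end{remark}

\end{document}
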